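\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}
\usepackage{epigraph}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sing}{\operatorname{sing}}

\title{Singular orbits and Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

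\begin{document}

\begin{abstract}
We construct an entire function of order zero whose Newton map has a wandering domain, although the orbit of every singular value converges to a zero of the function. We also construct a function of exponential type with the same convergence property whose Newton map has an invariant Baker domain. Each example gives a negative answer to a question about Newton's method from Bergweiler's 1993 survey.
\end{abstract}

\maketitle

\epigraph{The marble index of a mind for ever\\
Voyaging through strange seas of Thought, alone.}{William Wordsworth}

\section{Introduction}

Newton's method searches for the zeros of a non-constant meromorphic function $g$ by iterating the \emph{Newton map}
\[ f(z)=N_g(z)\defeq z-\frac{g(z)}{g'(z)}. \]
Each zero of $g$ is an attracting fixed point of $f$. Its basin belongs to the \emph{Fatou set} $F(f)$, the largest open set on which the iterates $f^n$ are defined and normal. The best that one can hope for is that these basins make up all of $F(f)$.

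When $g$ is a polynomial, there is a classical test for this. As $f'=gg''/(g')^2$, every critical point of $f$ is a zero of $g$ or of $g''$. If the method converges to a zero of $g$ from each zero of $g''$, then it does so from every point of $F(f)$, and thus on an open dense set. See \cite{smale} and \cite[\S6.1]{survey}.

For transcendental $f$, one has to test the set $\sing(f^{-1})$ of \emph{singular values}: the finite critical and asymptotic values of $f$, and their finite limit points. If all singular orbits converge to zeros of $g$, then $f$ has no other attracting cycles, no parabolic cycles and no rotation domains. Two possibilities remain. The map could have a \emph{wandering domain}, that is, a component of $F(f)$ whose forward images lie in pairwise different components. It could also have a cycle of \emph{Baker domains}; in the case of period one, this is an invariant component of $F(f)$ on which $f^n\to\infty$. Bergweiler \cite[\S6.1]{survey} asked whether the test is valid nonetheless.

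\begin{question}\label{qu:newton}
Let $g$ be meromorphic and $f=N_g$. Suppose that the orbit of every point of $\sing(f^{-1})$ converges. Must the orbit of every point of $F(f)$ converge to a zero of $g$?
\end{question}

Positive results are known for several classes of entire functions of finite order. Bergweiler \cite{bergweilernewton} treated the functions $\int_0^z P(t)e^{Q(t)}\,dt+c$, where $P$ and $Q$ are polynomials, other than those of the form $e^{az+b}$. For these, Wolff \cite{wolff} obtained convergence almost everywhere. Wandering domains were also excluded by Bergweiler and Terglane \cite{bergweilerterglane} when $g$ solves one of certain differential equations, and by Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem~D]{bfjksingularities} for many functions $ae^z+bz+c$.

We show that the answer to Question~\ref{qu:newton} is negative, even for entire functions of finite order, and even under a stronger hypothesis. Let us call an entire function $g$ \emph{critically convergent} if
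\begin{enumerate}[(a)]
\item $N_g$ has no finite asymptotic values;\label{item:noasymptotic}
\item the $N_g$-orbit of every zero of $g''$ converges to a simple zero of $g$; and\label{item:converges}
\item for each bounded set, only finitely many zeros of $g''$ have orbits meeting this set.\label{item:locallyfinite}
\end{enumerate}
In this case $N_g$ has no multiple poles, $\sing(N_g^{-1})$ is discrete, and all singular orbits converge to zeros of $g$. Indeed, the closure in $\C$ of the union of the singular orbits is contained in the basins of the zeros.

\begin{thm}[Wandering domains]\label{thm:wandering}
There is a critically convergent entire function $g$ of order zero such that $N_g$ has a wandering domain. More precisely,
\begin{equation}\label{eqn:growth}
\log\max_{|z|=r}|g(z)|=O\bigl((\log r\cdot\log\log r)^2\bigr)\qquad\text{as } r\to\infty.
\end{equation}
\end{thm}

The second possibility also occurs.

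\begin{thm}[Baker domains]\label{thm:baker}
There is a critically convergent entire function $g$ of exponential type such that $N_g$ has an invariant Baker domain containing a half-plane.
\end{thm}

Newton maps with wandering or Baker domains were known before. Buff and R\"uckert \cite{buffrueckert} gave examples in which $g$ has no zeros. Florido and Fagella \cite{floridofagella} found both types of domain for $g(z)=e^{\lambda z}\sin\pi z$, at parameters where the free critical orbits do not converge to zeros. For maps that are not required to be Newton maps, Kisaka and Shishikura \cite{kisakashishikura} obtained wandering domains with all singular values in preperiodic components of the Fatou set. Rempe \cite{rempe} obtained a Baker domain with all singular values periodic and super-attracting. These last two constructions give multiply connected domains, which cannot occur for the Newton map of an entire function \cite{bergweilerterglane,bfjkconnectivity}. For general restrictions on the singular orbits in the presence of wandering or Baker domains, see \cite{bfjksingularities} and the recent work of Ye \cite{ye}.

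The idea behind our examples is taken from \cite{rempe}. There, poles are inserted into the map $z\mapsto\mu z$, within a sequence of discs tending to infinity. The critical values created in one disc lie in the next, where they are caught by a new generation of insertions. This doubles the number of critical points, but the task of controlling them is passed on for ever.

We follow the same scheme, with zeros of $g$ doing the catching. The surgery of \cite{rempe} is not available, however. A pole of small residue creates a repelling fixed point, while all finite fixed points of $N_g$ are attracting when $g$ is entire. We therefore work with $g$ itself, and insert whole rings or chains of almost equally spaced zeros. These cannot be positioned one at a time, so the main task is to bring all critical values into phase with them. For Theorem~\ref{thm:wandering}, this is achieved by an arithmetic relation between the sizes of consecutive rings. (Prescribing a map on a chain of disjoint sets in order to obtain a wandering domain goes back to Eremenko and Lyubich \cite{eremenkolyubich}.) For Theorem~\ref{thm:baker}, we begin with $z\mapsto\mu z$ for a large even integer $\mu$, and correct the phases by a Lagrange interpolation series.

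\subsection*{Notation}
We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\D\defeq D(0,1)$. Principal values of the argument and logarithm are denoted by $\Arg$ and $\Log$. For non-negative quantities, $A\asymp B$ means that $A=O(B)$ and $B=O(A)$.

\section{Catching an orbit}\label{sec:catching}

Near each of the zeros that we use, a rescaling of $g$ will be close to $e^t-1$. Recall that rescaling does not affect Newton's method: if $\gamma(t)=C\cdot g(\alpha t+\beta)$ with $C,\alpha\neq0$, then $t\mapsto \alpha t+\beta$ conjugates $N_\gamma$ to $N_g$. Hence the following gives a criterion for an orbit to converge.

\begin{prop}[Perturbations of $e^t-1$]\label{prop:catching}
For every $B\geq1$ there is $\delta>0$ with the following property. Let $\gamma$ be holomorphic on $D(0,B+2)$, with $|\gamma(t)-(e^t-1)|<\delta$ there. Then the $N_\gamma$-orbit of every point of
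\[ Q_B\defeq\{t\in\C\colon -1/2\leq\re t\leq B,\ |\im t|\leq 1/2\} \]
remains in $D(0,B+2)$ and converges to a simple zero of $\gamma$.
\end{prop}

\begin{proof}
The Newton map of $e^t-1$ is $T(t)=t-1+e^{-t}$. On $\overline{\D}$, we have $|T|\leq e-2<3/4$. If $t=x+iy\in Q_B$ and $x>1/2$, then
\[ |\im T(t)|=|y-e^{-x}\sin y|\leq|y|\qquad\text{and}\qquad x-1<\re T(t)<x-1/3. \]
So every $T$-orbit starting in $Q_B$ enters $D(0,3/4)$ within $3B$ steps, without first leaving $Q_B$.

If $\delta$ is small, then $\gamma'\neq0$ on $\overline{D(0,B+1)}$, and $N_\gamma$ is uniformly close to $T$ there. Hence every $N_\gamma$-orbit starting in $Q_B$ enters $\D$ without leaving $D(0,B+1)$, and $N_\gamma(\D)\subset D(0,3/4)$. By the Schwarz lemma, all orbits in $\D$ converge to a fixed point of $N_\gamma$, which is a simple zero of $\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:wandering}}\label{sec:wandering}

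Let $n_0$ be a large integer. Throughout this section, indices are at least $n_0$, implied constants are absolute, and $o(1)$ denotes a quantity that tends to zero as $n_0\to\infty$, uniformly in all other variables. Set
\[ m_n\defeq 2^n+4,\qquad a_n\defeq\exp(2^n/n^2),\qquad b_n\defeq a_{n+1}-a_n. \]
We will place a ring of $m_n$ zeros around $a_n$. It is accompanied by $m_n-2$ zeros of $g''$, and $m_n$ was chosen such that
\begin{equation}\label{eqn:doubling} m_{n+1}=2(m_n-2). \end{equation}
Define $\lambda_n>1$ by
\begin{equation}\label{eqn:lambda} \lambda_n^{m_n-1}=e\,m_n^2b_n^2. \end{equation}
Observe that $a_n^{3/2}\leq a_{n+1}\leq a_n^2$, that $a_n$ and $b_n$ grow faster than any power of $m_n$, and that $\log b_n=O(m_n/n^2)$. In particular, $\log\lambda_n=O(1/n^2)$, and
\begin{equation}\label{eqn:summable}
\prod_n\lambda_n=1+o(1),\qquad \sum_n\frac1{b_n}=o(1).
\end{equation}
Our local model near $a_n$ is the polynomial
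\[ p_n(w)\defeq 1-\frac{w}{b_n}+\frac{\lambda_nw^2}{2b_n^2}, \]
whose Newton map is close to $w\mapsto b_n+\lambda_nw$ for bounded $w$.

\begin{prop}[Inserting the models]\label{prop:insertion}
If $n_0$ is sufficiently large, then there is an entire function $g$, real on $\R$, that satisfies~\eqref{eqn:growth} and has the following properties for all $n$.
\begin{enumerate}[(1)]
\item There is $C_n>0$ such that, for $|w|\leq2$,\label{item:local}
\begin{align*}
g(a_n+w)/C_n&=w^{m_n}(1+o(1))-p_n(w),\\
g'(a_n+w)/C_n&=m_nw^{m_n-1}(1+o(1))+1/b_n-\lambda_nw/b_n^2,\\
g''(a_n+w)/C_n&=m_n^2w^{m_n-2}(1+o(1))-\lambda_n/b_n^2.
\end{align*}
\item $g>0$ on $[a_n+2,a_{n+1}-2]$.\label{item:positive}
\item Let $r_n\defeq a_n^{5/4}$ and $d_n\defeq m_{n_0}+\dots+m_n$. Then $g''$ has exactly $d_n-2$ zeros in $D(0,r_n)$, counting multiplicity, and $N_g(z)=z(1+o(1))$ for $|z|=r_n$.\label{item:circles}
\end{enumerate}
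\end{prop}

\begin{proof}
Consider the product
\[ \Pi(z)\defeq\prod_{n}\Bigl(1-\frac z{a_n}\Bigr)^{m_n}. \]
If $|w|\leq4$ and $k\neq n$, then $|a_n+w-a_k|\geq a_k/2$. So the product of the factors with $k\neq n$ has logarithmic derivative of modulus at most $2\sum_k m_k/a_k=o(1)$ at $a_n+w$. Since all $m_k$ are even, there is $C_n>0$ such that
\[ \Pi(a_n+w)=C_nw^{m_n}(1+o(1))\qquad(|w|\leq4). \]
Let $R_n$ be the principal part at $a_n$ of $F_n(z)\defeq C_np_n(z-a_n)/\Pi(z)$. We have $F_n=O(2^{-m_n})$ for $2\leq|z-a_n|\leq3$. Writing $R_n$ as a Cauchy integral over $\partial D(a_n,2)$, we see that $R_n=O(2^{-m_n})$ outside $D(a_n,3)$. By the maximum principle, $F_n-R_n=O(2^{-m_n})$ inside this disc. Now define
\[ g\defeq\Pi\cdot\Bigl(1-\sum_nR_n\Bigr). \]
This function is entire and real on $\R$. Outside the discs $D(a_n,3)$, it satisfies $g=\Pi\cdot(1+o(1))$. For $|w|<3$,
\[ g(a_n+w)=C_n\bigl(w^{m_n}H_n(w)-p_n(w)\bigr), \]
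where $H_n=1+o(1)$ is holomorphic. This implies~\ref{item:positive}. By Cauchy's estimates, $H_n'$ and $H_n''$ are $o(1)$ for $|w|\leq2$, and~\ref{item:local} follows.

The sums $\sum_{k\leq n}m_ka_k/r_n$ and $\sum_{k>n}m_kr_n/a_k$ are both $o(1)$. So there is $K_n\neq0$ such that $g(z)=K_nz^{d_n}(1+o(1))$ for $r_n/2\leq|z|\leq2r_n$. Again by Cauchy's estimates,
\[ g'(z)=K_nd_nz^{d_n-1}(1+o(1))\quad\text{and}\quad g''(z)=K_nd_n^2z^{d_n-2}(1+o(1)) \]
for $|z|=r_n$. This proves~\ref{item:circles}.

Finally, let $a_n\leq r<a_{n+1}$. For $|z|\leq r$,
\[ \log|\Pi(z)|\leq d_{n+1}\log(1+r)+\sum_{k\geq n+2}m_k\frac{a_{n+1}}{a_k}=O(2^n\log r). \]
As $2^n\leq n^2\log r$ and $n=O(\log\log r)$, the function $\Pi$ satisfies~\eqref{eqn:growth}. By the maximum principle, so does $g$.
\end{proof}

For the rest of this section, let $g$ be this function, and $f\defeq N_g$. The next result is the heart of the construction.

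\begin{prop}[Each ring is caught by the next]\label{prop:rings}
Let $n_0$ be sufficiently large. Then, for every $n$, the function $g''$ has exactly $m_n-2$ zeros in $D(a_n,2)$, counting multiplicity. If $c$ is one of them, then the orbit of $f(c)$ remains in $D(a_{n+1},2)$ and converges to a simple zero of $g$.
\end{prop}

\begin{proof}
We omit the index $n$ from $m_n$, $b_n$, $\lambda_n$ and $C_n$. The first claim follows from Proposition~\ref{prop:insertion}~\ref{item:local} and Rouch\'e's theorem. If $c=a_n+w$ is one of these zeros, then
\begin{equation}\label{eqn:criticalring}
w^{m-2}=\frac{\lambda}{m^2b^2}(1+o(1)).
\end{equation}
In particular, $|w|=1+o(1)$. Substituting~\eqref{eqn:criticalring} into the formulae for $g$ and $g'$ gives
\[
\frac{g(c)}{C}=-\Bigl(1-\frac wb+O(b^{-2})\Bigr),\qquad
\frac{g'(c)}{C}=\frac1b\biggl(1-\frac{\lambda w}{b}\Bigl(1-\frac{1+o(1)}m\Bigr)\biggr).
\]
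Since $1/b=o(1/m)$, it follows that
\[ \zeta\defeq f(c)-a_{n+1}=\lambda w\Bigl(1-\frac{1+o(1)}{m}\Bigr). \]
By~\eqref{eqn:doubling},~\eqref{eqn:criticalring} and~\eqref{eqn:lambda},
\[ \zeta^{m_{n+1}}=(\zeta^{m-2})^2=\Bigl(\frac{\lambda^{m-1}}{e\,m^2b^2}\Bigr)^2(1+o(1))=1+o(1). \]
Now apply Proposition~\ref{prop:insertion}~\ref{item:local} at $a_{n+1}$. For $|t|<3$, it yields
\[ \frac{1}{C_{n+1}}\,g\Bigl(f(c)+\frac{\zeta t}{m_{n+1}}\Bigr)=e^t-1+o(1). \]
The claim follows from Proposition~\ref{prop:catching}, with $B=1$ and starting point $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wandering}]
We first locate the remaining zeros of $g''$. Let $w$ be real, with $1-1/m_n\leq|w|\leq2$. By Proposition~\ref{prop:insertion}~\ref{item:local}, we have $g''(a_n+w)>0$, and $g'(a_n+w)$ has the same sign as $w$. Moreover, $g(a_n+w)$ is negative when $|w|=1-1/m_n$ and positive when $|w|=2$. So this range contains exactly two zeros $x_n^-<a_n<x_n^+$ of $g$, and both are simple.

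The function $g$ is positive on $I_n\defeq(x_n^+,x_{n+1}^-)$ and vanishes at both endpoints, so $g''$ is negative somewhere in $I_n$. Hence the smallest and the largest zero of $g''$ in $I_n$ are different, and they lie in $(a_n+2,a_{n+1}-2)$. Together with Proposition~\ref{prop:rings}, this accounts for
\[ \sum_{k=n_0}^n(m_k-2)+2(n-n_0)=d_n-2 \]
zeros of $g''$ in $D(0,r_n)$. By Proposition~\ref{prop:insertion}~\ref{item:circles}, there are no others.

Let $c$ be the smaller zero of $g''$ in $I_n$. Then $g$ is convex and increasing on $[x_n^+,c]$, so $x_n^+\leq f(x)<x$ for $x\in(x_n^+,c]$. Thus the orbit of $c$ decreases to $x_n^+$. In the same way, the orbit of the larger zero increases to $x_{n+1}^-$. We have established conditions~\ref{item:converges} and~\ref{item:locallyfinite} in the definition of critical convergence. A curve to infinity crosses the circle $|z|=r_n$ for all large $n$, so $f$ is unbounded along it by Proposition~\ref{prop:insertion}~\ref{item:circles}. This gives~\ref{item:noasymptotic}.

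It remains to find the wandering domain. Since $m_n2^{-m_n}=O(b_n^{-3})$, Proposition~\ref{prop:insertion}~\ref{item:local} shows that
\[ f(a_n+w)=a_{n+1}+\lambda_nw+O(1/b_n)\qquad(|w|\leq1/2). \]
By~\eqref{eqn:summable} and induction, $f^j(D(a_n,1/4))\subset D(a_{n+j},1/2)$ for all $j\geq0$. So $D(a_n,1/4)$ lies in a component $U_n$ of $F(f)$ on which $f^j\to\infty$. As $f(a_n)\in D(a_{n+1},1/4)$, we have $f(U_n)\subset U_{n+1}$.

No orbit in $U_n$ can land on a fixed point of $f$. Hence the holomorphic functions
\[ \psi_j\colon U_n\to\C;\qquad z\mapsto\frac{f^j(z)-x_{n+j}^-}{x_{n+j}^+-x_{n+j}^-} \]
omit $0$ and $1$. The sequence $(\psi_j)$ is bounded at $a_n$, and therefore at every point of $U_n$, by Montel's theorem. On the other hand, $f^j(a_{k})-x_{n+j}^-\to\infty$ when $k>n$, while the denominators are at most $4$. So $a_k\notin U_n$ for $k>n$. Thus the $U_n$ are pairwise different, and $U_{n_0}$ is a wandering domain.
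\end{proof}

\section{Proof of Theorem~\ref{thm:baker}}\label{sec:baker}

The map $z\mapsto\mu z$ is the Newton map of $z^{-k}$, where $k=1/(\mu-1)$. Our function will resemble $z^{-k}$ in the right half-plane and $e^{-z}$ in the left, with a chain of zeros in between. Orbits starting far to the left travel towards this chain, and are caught if they arrive with the correct phase. So we first arrange for all critical values, other than the zeros themselves, to lie on the left. The following function will govern their position when $\mu$ is large.

\begin{prop}[An auxiliary function]\label{prop:auxiliary}
For sufficiently large $a>8$, there is an entire function $\sigma$, real on $\R$, with the following properties.
\begin{enumerate}[(1)]
\item $\sigma(t)=t+at^2+O(t^3)$ and $\sigma(1-t)=t+O(t^2)$ as $t\to0$, and $\sigma(t)=O(e^{3\pi|t|})$ on $\C$.\label{item:sigma}
\item The zeros of $q(z)\defeq\int_0^1e^{-tz}\sigma(t)\,dt$ are simple. They are the points $-a\pm4i$ and $\pm(2j+1)\pi i$, where $j\geq2$.\label{item:qzeros}
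\item At each of these zeros, $p(z)\defeq\int_0^1e^{-tz}\sigma(t)\,dt/t$ has negative real part.\label{item:pnegative}
\end{enumerate}
\end{prop}

\begin{proof}
Set $P(z)\defeq(z^2+\pi^2)(z^2+9\pi^2)$, and write
\[ R(z)\defeq\frac{(z+a)^2+16}{P(z)}=\sum_{\omega}\frac{\rho_\omega}{z-\omega},\qquad \sigma(t)\defeq\sum_\omega\rho_\omega e^{\omega t}, \]
where $\omega$ ranges over $\pm\pi i$ and $\pm3\pi i$. Near infinity,
\[ \sum_{n\geq0}\sigma^{(n)}(0)z^{-n-1}=R(z)=z^{-2}+2az^{-3}+\dots. \]
Since also $\sigma(t+1)=-\sigma(t)$, we obtain~\ref{item:sigma}. Integration gives $q(z)=(1+e^{-z})R(z)$, which proves~\ref{item:qzeros}.

We have $p'=-q$, and $p\to0$ at infinity in the closed right half-plane. By symmetry, it suffices to prove~\ref{item:pnegative} for zeros in the upper half-plane. Let $y\geq5\pi$ be an odd multiple of $\pi$. Then $-\re p(iy)=\int_y^\infty\im q(it)\,dt$, which equals
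\[
2a\int_y^\infty\frac{t(1+\cos t)}{P(it)}\,dt+(a^2+16)\int_y^\infty\frac{\sin(t-y)}{P(it)}\,dt-\int_y^\infty\frac{t^2\sin(t-y)}{P(it)}\,dt.
\]
For $t\geq5\pi$, we have $t^4/2\leq P(it)\leq t^4$, and both $1/P(it)$ and $t^2/P(it)$ are decreasing. So the second integral is positive, and the third is at most $2y^2/P(iy)\leq4/y^2$. The first is at least $2\pi\sum_{l\geq1}(y+2\pi l)^{-3}\geq1/(4y^2)$. As $a>8$, we conclude that $\re p(iy)<0$.

For the remaining zero, we integrate along a horizontal line:
\[ a^4e^{-a}p(-a+4i)=\int_0^\infty(e^{-a}+e^{-4i-x})\,x(x+8i)\,\frac{a^4}{P(x-a+4i)}\,dx. \]
Here $|P(x-a+4i)|\asymp(1+|x-a|)^4$, with absolute constants. So the term involving $e^{-a}$ contributes $O(a^6e^{-a})$. Since $a\leq(1+x)(1+|x-a|)$, dominated convergence applies to the other term, and the integral tends to $e^{-4i}(2+8i)$ as $a\to\infty$. The real part of this number is $2\cos4+8\sin4<0$.
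\end{proof}

Fix such a value of $a$. Let $\mu$ be a large even integer and $k\defeq1/(\mu-1)$, so that $k\mu=1+k$. Until further notice, implied constants are independent of $\mu$ and of all other variables, and $o(1)$ refers to uniform convergence as $\mu\to\infty$. Our first approximation to $g$ is the entire function
\[ G(z)\defeq\frac1{\Gamma(k)}\int_0^1e^{-tz}\,t^{k-2}(1-t)^{3k}\sigma(t)\,dt. \]
As $\mu\to\infty$, we have $k\Gamma(k)\to1$, and the probability measure $kt^{k-1}dt$ on $[0,1]$ concentrates at $0$. Hence
\begin{equation}\label{eqn:limits}
G\to1,\qquad G'/k\to-p,\qquad G''/k\to q
\end{equation}
locally uniformly. To describe $G$ near infinity, set $\kappa\defeq\Gamma(2+3k)/\Gamma(k)\asymp k$ and
\[ u(z)\defeq z^{-k},\qquad V(z)\defeq\kappa e^{-z}(-z)^{-2-3k},\qquad W(z)\defeq-V(z)/u(z). \]
We use principal branches off the real axis, and limits from above on it. The limits from below differ from these by factors $1+O(k)$. Also define
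\begin{align*}
\Lambda(z)&\defeq\log|W(z)|=-\re z-(2+2k)\log|z|+\log\kappa,\\
M(z)&\defeq k(1+|z|)^{-2-k}+ke^{-\re z}(1+|z|)^{-2-3k}.
\end{align*}
Note that $M$ varies by at most a bounded factor on any disc of radius $2$.

With $b\defeq a-3k$, we have, for $|z|\geq20$,
\begin{equation}\label{eqn:asymptotics}
\begin{aligned}
G(z)&=u(z)\Bigl(1+\frac{kb}z+O(|z|^{-2})\Bigr)+V(z)\bigl(1+O(|z|^{-1})\bigr),\\
G'(z)&=-\frac{ku(z)}{z}\Bigl(1+\frac{(1+k)b}z+O(|z|^{-2})\Bigr)-V(z)\bigl(1+O(|z|^{-1})\bigr),\\
G''(z)&=\frac{k(1+k)u(z)}{z^2}\bigl(1+O(|z|^{-1})\bigr)+V(z)\bigl(1+O(|z|^{-1})\bigr).
\end{aligned}
\end{equation}
This is the usual argument for Watson's lemma. By symmetry, assume that $\im z\geq0$, and choose $\alpha\in\{-\pi/4,-3\pi/4\}$ with $\re(e^{i\alpha}z)\geq|z|/\sqrt2$. By Cauchy's theorem, the integral defining $G$ is the difference of the integrals over the rays from $0$ and from $1$ in direction $e^{i\alpha}$. On these rays, $t^{k-2}(1-t)^{3k}\sigma(t)$ equals
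\[ t^{k-1}\bigl(1+bt+O(|t|^2e^{10|t|})\bigr)\qquad\text{and}\qquad s^{1+3k}\bigl(1+O(|s|e^{10|s|})\bigr), \]
respectively, where $s=1-t$. Integrating term by term gives the first formula. The other two are obtained by including a factor $-t$ or $t^2$.

\begin{prop}[Critical values of $N_G$]\label{prop:criticalG}
There is $\beta>0$ such that, for large $\mu$, the zeros of $G''$ can be labelled as $(c_j)_{j\in\Z\setminus\{0\}}$ with the following properties.
\begin{enumerate}[(1)]
\item $|c_j|\asymp|j|$ and $\im c_j=2\pi j+O(1)$, and the discs $\Delta_j\defeq D(c_j,1)$ are pairwise disjoint.\label{item:position}
\item $|G''(z)|\asymp M(z)$ outside these discs, and $|G''(z)|\asymp M(c_j)|z-c_j|$ on $\Delta_j$.\label{item:sizeofG2}
\item $|G(c_j)|\asymp|j|^{-k}$, $|G'(c_j)|\asymp k|j|^{-1-k}$ and $|G'''(c_j)|\asymp M(c_j)\asymp k|j|^{-2-k}$.\label{item:sizeatcj}
\item The points $v_j\defeq N_G(c_j)$ satisfy $\re v_j\leq-\beta\mu$, $\im v_j=2\pi\mu j+O(\mu)$ and $\beta\mu\leq\Lambda(v_j)=O(\mu+\log|j|)$.\label{item:depth}
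\item The phases $\phi_j\defeq\Arg W(v_j)$ satisfy $\phi_j=O(\mu|j|^{-3/4})$.\label{item:phase}
\end{enumerate}
\end{prop}

\begin{proof}
For $\im z\geq0$ and $|z|\geq20$, the last formula in~\eqref{eqn:asymptotics} reads
\[ G''(z)=k(1+k)z^{-2-k}(1+e^{-\tau(z)})+O(M(z)/|z|), \]
where
\[ \tau(z)\defeq z+2k\Log z-3k\pi i-\log\frac{\Gamma(2+3k)}{\Gamma(2+k)}. \]
Moreover, $M(z)\asymp k|z|^{-2-k}(1+|e^{-\tau(z)}|)$ and $\tau'(z)=1+o(1)$. Suppose that $|z|$ exceeds a large constant. If $\tau(z)$ has distance at least $1/2$ from the odd multiples of $\pi i$, then $|G''(z)|\asymp M(z)$. By Rouch\'e's theorem, for each large $j$ there is exactly one zero $c_j$ of $G''$ with $|\tau(c_j)-(2j+1)\pi i|<1/2$. It is simple, and $\tau(c_j)=(2j+1)\pi i+O(1/j)$.

On the remaining bounded set we use~\eqref{eqn:limits} and Hurwitz's theorem. Altogether, the zeros of $G''$ are simple, and consist of points $c_j$ and $c_{-j}=\overline{c_j}$ for $j\geq1$. As $\mu\to\infty$, we have $c_1\to-a+4i$, and $c_j\to(2j+1)\pi i$ for each fixed $j\geq2$. Furthermore,
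\begin{equation}\label{eqn:cj}
\re c_j=-2k\log j+O(k+1/j),\qquad \im c_j=(2j+1+2k)\pi+O(j^{-3/4})
\end{equation}
for $j\geq1$; here we used that $\Arg c_j=\pi/2+O(j^{-3/4})$. This proves~\ref{item:position} and the first part of~\ref{item:sizeofG2}. The second part follows by applying the maximum principle to $G''(z)/(z-c_j)$ and to its reciprocal. Together with~\eqref{eqn:cj}, it gives the last claim in~\ref{item:sizeatcj}.

By symmetry, we may now assume that $j>0$. Let $J$ be a large constant, independent of $\mu$, and first suppose that $j\geq J$. At $c=c_j$, we have $V(c)=-k(1+k)u(c)c^{-2}(1+O(1/j))$. So~\eqref{eqn:asymptotics} gives
\begin{align*}
G(c)&=u(c)\Bigl(1+\frac{kb}c+O(j^{-2})\Bigr),\\
G'(c)&=-\frac{ku(c)}c\Bigl(1+\frac{(1+k)(b-1)}c+O(j^{-2})\Bigr).
\end{align*}
This implies~\ref{item:sizeatcj}, and also that $v_j=\mu c_j+(1+k-b)/k+O(\mu/j)$. By~\eqref{eqn:cj},
\begin{align*}
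\re v_j&=-(2+2k)\log j-(a-1)\mu+O(1+\mu/j),\\
\im v_j&=\mu(2j+1)\pi+(2+2k)\pi+O(\mu j^{-3/4}).
\end{align*}
In particular, $|v_j|\asymp\mu j$, and hence $\Lambda(v_j)=(a-1)\mu+O(\log\mu+\mu/j)$. This proves~\ref{item:depth}, provided that $J$ is large enough. Moreover, $\Arg v_j=\pi/2+O(j^{-3/4})$. So, modulo $2\pi$,
\begin{align*}
\phi_j&\equiv\pi+3k\pi-\im v_j-(2+2k)\Arg v_j\\
&=-\mu(2j+1)\pi-2\pi+O(\mu j^{-3/4}).
\end{align*}
As $\mu$ is even,~\ref{item:phase} follows.

For each of the finitely many $j<J$, claim~\ref{item:phase} is trivial. As $\mu\to\infty$, the point $c_j$ tends to a zero $c$ of $q$, and $\re p(c)<0$ by Proposition~\ref{prop:auxiliary}. By~\eqref{eqn:limits}, we have $G(c_j)\to1$, $G'(c_j)/k\to-p(c)$ and $kv_j\to1/p(c)$. So~\ref{item:sizeatcj} and~\ref{item:depth} hold for these $j$ also.
\end{proof}

Since $\mu$ is large, a very small change of $G'$ at $c_j$ moves $v_j$ by a definite amount. This allows us to correct all phases at once.

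\begin{prop}[Correcting the phases]\label{prop:correction}
For large $\mu$, there is an entire function $g$ of exponential type with the following properties. The function $g''$ has exactly one zero $\tilde c_j$ in each $\Delta_j$ and no other zeros, and
\begin{equation}\label{eqn:corrected} N_g(\tilde c_j)=v_j+i\phi_j+o(1). \end{equation}
Furthermore, with $\eta\defeq\mu^{-2/3}$, we have for $|z|\geq20$ that
\begin{equation}\label{eqn:gasymptotics}
\begin{aligned}
g(z)&=u(z)\bigl(1+O(|z|^{-1})\bigr)+V(z)\bigl(1+O(\eta+|z|^{-1})\bigr),\\
g'(z)&=-\frac{ku(z)}z\bigl(1+O(|z|^{-1})\bigr)-V(z)\bigl(1+O(\eta+|z|^{-1})\bigr).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
In this proof,~\ref{item:position}--\ref{item:phase} refer to Proposition~\ref{prop:criticalG}. Define
\[ s_j\defeq\frac{i\phi_j\,G'(c_j)^2}{G(c_j)G'''(c_j)}\qquad\text{and}\qquad h(z)\defeq G''(z)\sum_j\frac{s_j}{z-c_j}. \]
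By~\ref{item:sizeatcj}, $s_j=O(k|\phi_j|)$. Using $|\phi_j|\leq\pi$ for $|j|\leq\mu^{4/3}$, and~\ref{item:phase} for the other $j$, we find that $\sum_j|\phi_j|^4=O(\mu^{4/3})$. So $(\sum_j|s_j|^4)^{1/4}=O(\eta)$. Outside the discs $\Delta_j$, we have $\sum_j|z-c_j|^{-4/3}=O(1)$ by~\ref{item:position}. By H\"older's inequality, the series converges uniformly there, and its sum is $O(\eta)$. Hence $h$ is entire. By~\ref{item:sizeofG2}, the maximum principle and Cauchy's estimates,
\begin{equation}\label{eqn:hbound}
|h(z)|+|h'(z)|=O(\eta M(z))\qquad(z\in\C).
\end{equation}
We set
\[ g(z)\defeq G(z)-\int_0^\infty h(z+x)\,dx, \]
so that $g$ is entire and $g'=G'+h$. We claim that
\begin{equation}\label{eqn:gminusG}
g(z)-G(z)=O\bigl(\eta\,(k|z|^{-1-k}+|V(z)|)\bigr)\qquad(|z|\geq1).
\end{equation}
Indeed, $1+|z|\leq(1+x)(1+|z+x|)$, so the second summand of $M(z+x)$ has integral $O(|V(z)|)$. If $\re z\geq-|z|/2$, then $|z+x|\geq(|z|+x)/2$, and the first summand has integral $O(k|z|^{-1-k})$. Otherwise its integral is $O(k)$, and $k=O(|V(z)|)$. This proves the claim. It follows that $g$ has exponential type, and~\eqref{eqn:gasymptotics} is a consequence of~\eqref{eqn:asymptotics},~\eqref{eqn:hbound} and~\eqref{eqn:gminusG}.

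By~\ref{item:sizeofG2},~\eqref{eqn:hbound} and Rouch\'e's theorem, $g''=G''+h'$ has one zero $\tilde c_j$ in each $\Delta_j$ and no others, and $\tilde c_j-c_j=O(\eta)$. On the segment from $c_j$ to $\tilde c_j$, we have
\[ g''=O(\eta M(c_j))=O(\eta|G'(c_j)|/|j|). \]
Set $d\defeq G(c_j)/G'(c_j)$; then $|d|\asymp\mu|j|$ and $v_j=c_j-d$. By the choice of $s_j$,
\[ g'(c_j)=G'(c_j)+s_jG'''(c_j)=G'(c_j)(1+i\phi_j/d). \]
Using also~\eqref{eqn:gminusG} and~\ref{item:sizeatcj}, we obtain
\[ g'(\tilde c_j)=G'(c_j)\bigl(1+i\phi_j/d+O(\eta^2/|j|)\bigr)\quad\text{and}\quad g(\tilde c_j)=G'(c_j)\bigl(d+O(\eta)\bigr). \]
Therefore $g(\tilde c_j)/g'(\tilde c_j)=d-i\phi_j+O(\eta+\mu\eta^2+1/\mu)$. As $\mu\eta^2=\mu^{-1/3}$, this proves~\eqref{eqn:corrected}.
\end{proof}

From now on, let $g$ be this function, and $f\defeq N_g$. The critical orbits need many steps to reach the chain of zeros, so we must check that they keep their phase on the way.

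\begin{prop}[Travelling to the zeros]\label{prop:channel}
There is a constant $B$ such that the following holds for large $\mu$. Suppose that
\[ \re z_0<-(\log\mu)/2,\qquad\Lambda(z_0)\geq B\qquad\text{and}\qquad|\Arg W(z_0)|\leq1/4. \]
Then the orbit of $z_0$ converges to a simple zero of $g$, and remains within distance $O(\Lambda(z_0))$ of $z_0$.
\end{prop}

\begin{proof}
Let $H$ be the half-plane $\re z<-(\log\mu)/2$. On $H$, the function $V$ is holomorphic, with $V'/V=-1-(2+3k)/z$, and the gradient of $\Lambda$ is $(-1,0)+o(1)$. By~\eqref{eqn:gasymptotics},
\begin{equation}\label{eqn:goverV}
g/V=1+o(1)+O(e^{-\Lambda})\qquad\text{on }H.
\end{equation}
Let $B$ be large; until we fix it below, the implied constants do not depend on it.

Suppose that $z\in H$ and $L\defeq\Lambda(z)\geq B$. Then $-\re z\geq L-\log\kappa\geq L+(\log\mu)/2$. So the disc $D(z,L/2)$ lies in $H$, its points have modulus at least $L/2$, and $\Lambda\geq L/3$ on it. By~\eqref{eqn:goverV}, $|g/V-1|<1/2$ on this disc. Cauchy's estimates for $\Log(g/V)$ show that
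\[ g'/g=-1+O(1/L)\qquad\text{and}\qquad(g'/g)'=O(1/L^2)\qquad\text{on }D(z,2). \]
Hence $f(z)=z+1+O(1/L)\in D(z,2)\subset H$, and $L-2\leq\Lambda(f(z))\leq L-1/2$. Moreover, Taylor's formula for a branch of $\log g$ on $D(z,2)$ gives
\[ \log g(f(z))=\log g(z)-1+O(1/L^2). \]

Consequently, after at most $2\Lambda(z_0)$ steps, each of length less than $2$, the orbit of $z_0$ reaches a point $z_*\in H$ with $B-2\leq\Lambda(z_*)<B$. Along the way, the argument of $g$ changes by at most
\[ \sum_{l\geq0}O\bigl((B+l/2)^{-2}\bigr)=O(1/B). \]
Recall that $V=-uW$ and $\Arg u=O(k)$. So by~\eqref{eqn:goverV}, the arguments of $-g$ and $W$ differ by $o(1)+O(e^{-B})$ at both $z_0$ and $z_*$. We may therefore fix $B$ such that $|\Arg W(z_*)|\leq1/2$ for all large $\mu$. Then $t_*\defeq\Log W(z_*)\in Q_B$. As $|z_*|>(\log\mu)/2$, it follows from~\eqref{eqn:gasymptotics} that
\[ -\frac{g(z_*+t_*-t)}{u(z_*)}=e^t-1+o(1)\qquad(|t|<B+2). \]
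Now apply Proposition~\ref{prop:catching} to the orbit of $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:baker}]
By~\eqref{eqn:corrected}, and since $|v_j|\geq\beta\mu$,
\[ W(f(\tilde c_j))=W(v_j)e^{-i\phi_j}(1+o(1))=|W(v_j)|\,(1+o(1)). \]
In view of Proposition~\ref{prop:criticalG}~\ref{item:depth}, for large $\mu$ we can apply Proposition~\ref{prop:channel} to all of the points $f(\tilde c_j)$. So the orbit of $f(\tilde c_j)$ converges to a simple zero of $g$, and its imaginary parts are $2\pi\mu j+O(\mu+\log|j|)$. This establishes conditions~\ref{item:converges} and~\ref{item:locallyfinite} in the definition of critical convergence.

We now fix a sufficiently large $\mu$, and let asymptotic notation refer to $z\to\infty$. To prove~\ref{item:noasymptotic}, suppose that $f$ is bounded along a curve tending to infinity. Then $zg'(z)/g(z)=z/(z-f(z))\to1$ along this curve. By~\eqref{eqn:gasymptotics},
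\[ \frac{g}{u}=1+o(1)-W\cdot(1+\eps_1)\qquad\text{and}\qquad\frac{zg'}{u}=-k+o(1)+zW\cdot(1+\eps_2), \]
where $|\eps_1(z)|,|\eps_2(z)|\leq1/10$ for large $|z|$. Hence $zW\cdot(1+\eps_2+o(1))=1+k+o(1)$ along the curve, and so $|zW(z)-1|<1/2$ on some tail of it. In particular, $\re z=O(\log|z|)$ there, and we may assume that the tail avoids the real axis. On the upper and on the lower half-plane, $zW(z)$ has a holomorphic logarithm of the form $-z+O(\log|z|)$. This logarithm is unbounded on the tail. That is impossible, because the tail is connected and $zW(z)$ maps it into $D(1,1/2)$. So $g$ is critically convergent.

Finally, $|V(z)|\leq\kappa|z|^{-2-3k}$ when $\re z\geq0$. By~\eqref{eqn:gasymptotics},
\[ f(z)=z+\frac zk\bigl(1+O(|z|^{-1})\bigr)=\mu z+O(1) \]
as $z\to\infty$ in the right half-plane. So there is $\rho>0$ such that $\re f(z)\geq2\re z$ whenever $\re z>\rho$. The half-plane $\re z>\rho$ is thus forward-invariant, and $f^n\to\infty$ on it. The map $f$ is transcendental, since it has infinitely many attracting fixed points. Hence this half-plane lies in an invariant Baker domain.
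\end{proof}

\begin{thebibliography}{BFJK20}

\bibitem[BFJK14]{bfjkconnectivity}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{On the connectivity of the Julia sets of meromorphic functions}, Invent. Math. \textbf{198} (2014), 591--636.

\bibitem[BFJK20]{bfjksingularities}
K.~Bara\'nski, N.~Fagella, X.~Jarque and B.~Karpi\'nska, \emph{Fatou components and singularities of meromorphic functions}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 633--654.

\bibitem[Ber93a]{survey}
W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[Ber93b]{bergweilernewton}
W.~Bergweiler, \emph{Newton's method and a class of meromorphic functions without wandering domains}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 231--247.

\bibitem[BT96]{bergweilerterglane}
W.~Bergweiler and N.~Terglane, \emph{Weakly repelling fixpoints and the connectivity of wandering domains}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1--12.

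\bibitem[BR06]{buffrueckert}
X.~Buff and J.~R\"uckert, \emph{Virtual immediate basins of Newton maps and asymptotic values}, Int. Math. Res. Not. (2006), Art. ID 65498.

\bibitem[EL87]{eremenkolyubich}
A.~E. Eremenko and M.~Yu. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem[FF23]{floridofagella}
R.~Florido and N.~Fagella, \emph{Dynamics of projectable functions: Towards an atlas of wandering domains for a family of Newton maps}, 2023, arXiv:2309.01411.

\bibitem[KS08]{kisakashishikura}
M.~Kisaka and M.~Shishikura, \emph{On multiply connected wandering domains of entire functions}, Transcendental dynamics and complex analysis, London Math. Soc. Lecture Note Ser., vol. 348, Cambridge Univ. Press, 2008, pp.~217--250.

\bibitem[Rem20]{rempe}
L.~Rempe, \emph{Singular orbits and Baker domains}, 2020, arXiv:2009.07020.

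\bibitem[Sma85]{smale}
S.~Smale, \emph{On the efficiency of algorithms of analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{13} (1985), 87--121.

\bibitem[Wol21]{wolff}
M.~Wolff, \emph{A class of Newton maps with Julia sets of Lebesgue measure zero}, 2021, arXiv:2101.08045.

\bibitem[Ye26]{ye}
Z.~Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, 2026, arXiv:2609.30067.

\end{thebibliography}

\end{document}
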